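\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\Sh}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Lifshitz tails for speckle potentials]
{Exact Lifshitz Tails for Schr\"odinger Operators\\ with Laser Speckle Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with the exact constant, the Lifshitz tail of
$-\Delta+|\phi|^2$ on $\R^d$, where $\phi$ is a stationary complex Gaussian
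field. If the wave vectors of $\phi$ fill a compact piece of a
$k$-dimensional manifold, then the integrated density of states satisfies
$$\log N(E)\sim-\chi\,E^{-k/2}\log(1/E),\qquad E\downarrow0,$$
where $\chi$ is the least total shadow of a domain with principal Dirichlet
eigenvalue one. Monochromatic light has $k=d-1$, so the Lifshitz exponent of
three-dimensional laser speckle is $1$, and not the usual $3/2$. We also
treat Gaussian apertures, and find the annealed and quenched survival
asymptotics of Brownian motion in these potentials.
\end{abstract}

\maketitle

\section{Background and main results}

We study the bottom of the spectrum of the random Schr\"odinger operator
\begin{equation}\label{e:H}
H=-\Delta+V,\qquad V(x)=|\phi(x)|^2,
\end{equation}
on $L^2(\R^d)$. The field $\phi$ is a continuous, centered, circularly
symmetric complex Gaussian field with covariance
$$\Ee\big[\phi(x)\overline{\phi(y)}\big]=\Gamma(x-y),\qquad
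\Gamma(x)=\int e^{ix\cdot\xi}\,\mu(d\xi),$$
where $\mu$ is a finite measure. This is the repulsive (blue-detuned)
\emph{speckle potential}, the standard source of disorder in experiments with
cold atoms; see the review \cite{Sh}. For a speckle pattern on a line or in a
plane, $\mu$ has a density which describes the aperture of the diffuser.
In three-dimensional space, laser light solves the Helmholtz equation, and
$\mu$ is therefore carried by a sphere $\{|\xi|=\kappa\}$.

Let $\Lambda_r=(-r,r)^d$, and let $n(E,\Lambda_r)$ be the number of Dirichlet
eigenvalues of $H$ in $\Lambda_r$ which do not exceed $E$. We are interested
in the integrated density of states and in the survival probability,
$$N(E)=\lim_{r\to\infty}\frac{\Ee\,n(E,\Lambda_r)}{|\Lambda_r|},\qquad
u(t,x)={\rm E}_x\exp\Big(-\int_0^tV(B_s)\,ds\Big).$$
Here $B$ is Brownian motion with generator $\Delta$, started at $x$ under
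${\rm E}_x$, while $\Pp$ and $\Ee$ refer to the field. We write
$\lambda_V(U)$ and $\lambda_0(U)$ for the principal Dirichlet eigenvalues of
$H$ and of $-\Delta$ in an open set $U$. The unit ball of $\R^d$ has volume
$\omega_d$ and principal Dirichlet eigenvalue $j_d^2$.

For short-range Poissonian potentials, the theorem of Donsker and Varadhan
\cite{DV} gives $\log N(E)\sim-cE^{-d/2}$ with an explicit constant. The
corresponding almost sure behavior of $u(t,x)$ is due to Sznitman \cite{Sz}.
The exponent $d/2$ appears because a state of energy $E$ needs a clearing of
radius $E^{-1/2}$, and the logarithmic cost of a clearing is proportional to
its volume. We refer to \cite{KM} for other potentials built from independent
variables, and to Kirsch and Raikov \cite{KR} for squares of alloy-type
potentials.

For speckle potentials the question has been studied by heuristic and
numerical methods. Falco, Fedorenko, Giacomelli and Modugno \cite{FFGM} found
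a Lifshitz tail with a logarithmic correction in dimension one. Shapiro
\cite[Section 3.1]{Sh} noted the absence of quantitative results in
dimensions two and three, and estimated the tail by the usual clearing
argument. Falco and Fedorenko \cite{FF} made an instanton calculation in
dimension $d$, and argued that the tail is insensitive to the form of the
field correlations. Prat, Cherroret and Delande \cite{PCD} singled out the
low-energy density of states of three-dimensional speckle as an open
problem. We know of no rigorous determination of the tail, or of its
exponent, in any dimension. The usual methods rely on independence at a
distance. Here, when $\mu$ has compact support, the field on one ball
determines the field everywhere.

Our first result concerns monochromatic light. We write $\sigma$ for surface
measure and $|\cdot|_k$ for $k$-dimensional volume.

\begin{theorem}\label{T:mono}
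Let $d\ge2$, and let $\Sigma$ be a compact subset of the sphere
$\{|\xi|=\kappa\}$ with $\sigma(\Sigma)>0$. Suppose that
$\mu=f\I_\Sigma\,\sigma$ with $f>0$ almost everywhere on $\Sigma$.
\begin{itemize}
\item[(i)] We have
$$\lim_{E\downarrow0}\frac{\log N(E)}{E^{-(d-1)/2}\log(1/E)}=-\chi\in(-\infty,0),$$
where
$$\chi=\inf_U\ \frac{\lambda_0(U)^{(d-1)/2}}{(2\pi)^{d-1}}
\int_\Sigma|\pi_\xi U|_{d-1}\,\sigma(d\xi).$$
The infimum is over nonempty bounded open sets, and $\pi_\xi$ is the
orthogonal projection onto $\xi^\perp$.
\item[(ii)] If $\Sigma$ is the whole sphere, then
$\chi=d\,\omega_d\,\omega_{d-1}\big(\kappa j_d/(2\pi)\big)^{d-1}$.
\end{itemize}
\end{theorem}

The second result covers one- and two-dimensional speckle patterns.

\begin{theorem}\label{T:ac}
Let $d\ge1$ and $\mu(d\xi)=f(\xi)\,d\xi$.
\begin{itemize}
\item[(i)] If $\{f>0\}$ coincides, up to a null set, with a compact set
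$\Sigma$ of positive measure, then
$$\lim_{E\downarrow0}\frac{\log N(E)}{E^{-d/2}\log(1/E)}
=-|\Sigma|\,\omega_d\Big(\frac{j_d}{2\pi}\Big)^d.$$
\item[(ii)] If $\log f(\xi)\sim-b|\xi|^\gamma$ as $|\xi|\to\infty$ for some
$b,\gamma>0$, then
$$\lim_{E\downarrow0}\frac{\log N(E)}{E^{-d/2}(\log(1/E))^{1+d/\gamma}}
=-\frac{\gamma\,\omega_d^2}{(d+\gamma)\,b^{d/\gamma}}\Big(\frac{j_d}{2\pi}\Big)^d.$$
\end{itemize}
\end{theorem}

Thus both the exponent and the power of the logarithm depend on the field
correlations. The constants do not depend on the mean intensity $\Gamma(0)$.
For a compact aperture they depend on $\mu$ only through $\Sigma$.

We also obtain the large time behavior of $u(t,0)$. For the standard
isotropic model of three-dimensional speckle the results take the following
form.

\begin{proposition}\label{P:3d}
Let $d=3$ and $\Gamma(x)=V_0\sin(\kappa|x|)/(\kappa|x|)$ with $V_0,\kappa>0$.
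Then
$$\log N(E)\sim-\frac{\pi^2\kappa^2}{E}\log\frac1E,\qquad
\log\Ee\,u(t,0)\sim-\pi\kappa\sqrt{2t\log t},$$
and almost surely
$$\lambda_V(\Lambda_L)\sim\frac{\pi^2\kappa^2\log\log L}{3\log L},\qquad
\log u(t,0)\sim-\frac{\pi^2\kappa^2\,t\log\log t}{3\log t}.$$
\end{proposition}

We comment on the proofs.
\begin{itemize}
\item[(i)] If $\mu$ lives on a $k$-dimensional manifold, then only about
$R^k$ Gaussian modes of $\phi$ are visible in a region $RU$. Their number is
given by the shadows of $U$. To make the region dark, at energy $E=R^{-2}$,
costs $\log(1/E)$ per mode. The mode count goes back to Landau \cite{La} for
$k=d$, and its shadow form is known in antenna theory \cite{Gu}. We prove the
versions that we need, using the moment method of Kac, Murdock and Szeg\H o
\cite{KMS} and Berezin's inequality \cite{Be}. Small deviations of smooth
Gaussian processes on a fixed interval are treated in \cite{AILZ}.
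\item[(ii)] The main difficulty is the upper bound. A low eigenvalue only
forces $V$ to be small on an unknown, irregular subset of the clearing.
The usual coarse graining of this subset has entropy $\varepsilon R^d$, which
for $k<d$ is much larger than the whole cost $R^k\log R$. We avoid coarse
graining by an exact moment inequality for the Fredholm determinant of the
covariance restricted to the random set $\{V\le\eta\}$; see
Lemma \ref{L:key}.
\item[(iii)] The passage from the Lifshitz tail to quenched asymptotics
follows the scheme of Fukushima \cite{Fu}. A second determinant inequality
replaces the mixing assumption there. The evaluation of $\chi$ for the whole
sphere uses the recent isoperimetric inequality of Karasev, Petrunin and
Plakhov \cite{KPP}.
\end{itemize}

Section \ref{s:pre} contains the assumptions and some standard facts. The
general results, Theorems \ref{T:gen} and \ref{T:surv}, are proved in Section
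\ref{s:gen}. The statements above are deduced from them in Section
\ref{s:ex}. The appendix contains the two mode counting estimates.

\section{Preliminaries and assumptions}\label{s:pre}

\subsection{The spectral measure}
We consider two cases. Each comes with exponents $k,p$ and a set function
$\Sh$, defined on bounded open sets and on compact sets.

\begin{itemize}
\item \emph{Compact aperture} (C). The set $\Sigma$ is a compact subset of an
embedded $k$-dimensional $C^2$ submanifold of $\R^d$, where $1\le k\le d$.
Its surface measure $\sigma(\Sigma)$ is positive, and
$\mu=f\I_\Sigma\,\sigma$ with $f>0$ almost everywhere on $\Sigma$. Let
$\pi_\xi$ be the orthogonal projection onto the tangent space $T_\xi$. We put
$$p=1,\qquad \Sh(U)=(2\pi)^{-k}\int_\Sigma|\pi_\xi U|_k\,\sigma(d\xi).$$
\item \emph{Soft aperture} (S). Here $\mu=f\,d\xi$ and
$\log f(\xi)\sim-b|\xi|^\gamma$ at infinity, with $b,\gamma>0$. We put
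$$k=d,\qquad p=1+\frac d\gamma,\qquad \Sh(U)=c_*|U|,\qquad
c_*=\frac{\gamma\,\omega_d}{(2\pi)^d(d+\gamma)\,b^{d/\gamma}}.$$
\end{itemize}
The constant $c_*$ comes from the relation
\begin{equation}\label{e:soft}
(2\pi)^{-d}\int_{\R^d}\log\big(1+se^{-b|\xi|^\gamma}\big)\,d\xi\sim c_*(\log s)^p,
\qquad s\to\infty,
\end{equation}
which follows on rescaling $\xi$ by $(\log s)^{1/\gamma}$. In both cases we
define
\begin{equation}\label{e:chi}
\chi=\inf\big\{\Sh(U)\,\lambda_0(U)^{k/2}:\ U\ne\emptyset\text{ bounded and open}\big\},
\qquad \Theta(R)=R^k(\log R^2)^p.
\end{equation}
The quantity minimized in \eqref{e:chi} is invariant under dilations.

\begin{lemma}\label{L:chi}
In case {\rm(S)}, $\chi=c_*\omega_dj_d^d$. In case {\rm(C)},
$$\omega_kj_k^k\le\frac{(2\pi)^k\chi}{\sigma(\Sigma)}\le\omega_kj_d^k.$$
\end{lemma}
\begin{proof}
The first claim is the Faber--Krahn inequality. In case (C), slicing a test
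function parallel to $T_\xi$ shows that $\lambda_0(U)$ is at least the
principal Dirichlet eigenvalue of $\pi_\xi U$ in $T_\xi$. The Faber--Krahn
inequality in $T_\xi$ then gives
$|\pi_\xi U|_k\,\lambda_0(U)^{k/2}\ge\omega_kj_k^k$. For the upper bound,
take $U$ to be a ball.
\end{proof}

\subsection{The Schr\"odinger operator}
There is a constant $c_0=c_0(d)$ such that
\begin{equation}\label{e:box}
(2r)^{-d}\,\Pp\big(\lambda_V(\Lambda_r)\le E\big)\le N(E)
\le (E')^{d/2}\,\Pp\big(\lambda_V(\Lambda_r)\le E'\big),\qquad E'=E+c_0r^{-2},
\end{equation}
for all $r,E>0$. The first inequality is Dirichlet bracketing. For the
second, take smooth functions $\theta_z$ supported in $z+\Lambda_r$,
$z\in r\Z^d$, with $\sum\theta_z^2=1$ and
$\sum|\nabla\theta_z|^2\le c_0r^{-2}$. The IMS localization formula and the
min-max principle give $n(E,\Lambda_L)\le\sum_zn(E',z+\Lambda_r)$, where the
sum is over the boxes which meet $\Lambda_L$. Since $V\ge0$, each term is at
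most $(r^2E')^{d/2}$. It vanishes unless $\lambda_V(z+\Lambda_r)\le E'$.
Taking expectations proves the claim.

We shall also use the standard bound
\begin{equation}\label{e:uup}
u(t,0)\le Ce^{-ct}+Ct^{d/2}e^{-(t-1)\lambda_V(\Lambda_t)},\qquad t\ge1;
\end{equation}
compare \cite[Lemma 2.1]{Fu} and \cite[Proposition 3.1]{Wa}. The first term
bounds the probability of leaving $\Lambda_t$ before time $t$. The second
follows from the Markov property at time $1$ and the Cauchy--Schwarz
inequality. In the other direction, let $\psi\in C_c^\infty(\R^d)$ be real
with $\|\psi\|_2=1$. Positivity of the kernel of $e^{-tH}$ and Jensen's
inequality give
\begin{equation}\label{e:ulow}
\int_{\supp\psi}u(t,y)\,dy\ge\|\psi\|_\infty^{-2}\langle\psi,e^{-tH}\psi\rangle
\ge\|\psi\|_\infty^{-2}e^{-t\langle\psi,H\psi\rangle}.
\end{equation}

\subsection{Fredholm determinants}
For a trace class operator $A\ge0$, put $\D(A)=\log\det(1+A)$. This is
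increasing in $A$, and $\D(A)\le\tr A$. If $A$ has rank at most $n$, then
concavity of the logarithm gives, for $s\ge1$,
\begin{equation}\label{e:rank}
\D(sA)\le n\log(1+s\tr A/n)\le n\log s+\tr A.
\end{equation}
For trace class $A,B\ge0$ we have
\begin{equation}\label{e:add}
\D(A)+\D(B)-\tr(AB)\le\D(A+B)\le\D(A)+\D(B).
\end{equation}
Indeed, $\D(A+B)-\D(A)=\int_0^1\tr\big(B(M_r+A)^{-1}\big)\,dr$ with
$M_r=1+rB$. Then \eqref{e:add} follows from
$$M_r^{-1}-M_r^{-1}AM_r^{-1}\le(M_r+A)^{-1}\le M_r^{-1},\qquad
M_r^{-1}BM_r^{-1}\le B.$$

Let $e_x(\xi)=e^{ix\cdot\xi}$, viewed as a vector of $L^2(\mu)$. For
$0\le w\in L^1(\R^d)$ and $R>0$, define operators on $L^2(\mu)$ by
$$T(w)=\int w(x)\,|e_x\rangle\langle e_x|\,dx,\qquad
A_R(w)=R^k\int w(x)\,|e_{Rx}\rangle\langle e_{Rx}|\,dx=R^{k-d}\,T\big(w(\cdot/R)\big).$$
The nonzero eigenvalues of $T(w)$ are those of the covariance operator of
$\sqrt w\,\phi$ on $L^2(\R^d)$. Fredholm's expansion and the
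Karhunen--Lo\`eve expansion therefore give
\begin{gather}
e^{\D(T(w))}=\sum_{n\ge0}\frac1{n!}\int\det\big[\Gamma(x_i-x_j)\big]_{i,j\le n}
\prod_{i=1}^nw(x_i)\,dx_i,\label{e:fred}\\
\Ee\exp\Big(-\int wV\,dx\Big)=e^{-\D(T(w))}.\label{e:lap}
\end{gather}

\section{General bounds and asymptotics}\label{s:gen}

Throughout this section we assume (C) or (S).

\subsection{Upper bounds}
The next lemma needs no assumption on $\mu$.

\begin{lemma}\label{L:key}
Let $B\subset\R^d$ be a bounded Borel set, let $\eta,s>0$, and let
$G=\{x\in B:V(x)\le\eta\}$. Then
$$\Ee\exp\D\big(sT(\I_G)\big)\le e^{s\eta|B|}.$$
\end{lemma}
\begin{proof}
Fix $x_1,\dots,x_n\in B$, and let $\delta=\det[\Gamma(x_i-x_j)]\ge0$. If
$\delta>0$, then the vector $(\phi(x_i))_{i\le n}$ has a density on
$\mathbb C^n$ bounded by $\pi^{-n}\delta^{-1}$. The polydisc
$\{|z_i|^2\le\eta\text{ for all }i\}$ has volume $(\pi\eta)^n$. Hence
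$$\delta\cdot\Pp(x_1,\dots,x_n\in G)\le\eta^n,$$
and this is trivially true if $\delta=0$. Now take expectations in
\eqref{e:fred} with $w=s\I_G$. The $n$-th term is at most
$(s\eta|B|)^n/n!$.
\end{proof}

To use the lemma, we show that a low eigenvalue forces this determinant to
be large. For $0\le w\in L^1(\R^d)$ we define the essential shadow
$\Sh^*(w)$ as follows. In case (C),
$$\Sh^*(w)=(2\pi)^{-k}\int_\Sigma\big|\{y\in T_\xi:w_\xi(y)>0\}\big|_k\,\sigma(d\xi),
\qquad w_\xi(y)=\int_{T_\xi^\perp}w(y+z)\,dz,$$
with $w_\xi=w$ if $k=d$. In case (S), $\Sh^*(w)=c_*|\{w>0\}|$. The following
lower bound on the number of modes is proved in the appendix.

\begin{proposition}\label{P:many}
Let $G_n$ be bounded Borel sets, let $0\le w_n\le\I_{G_n}$, and suppose that
$w_n\to w$ in $L^1(\R^d)$. If $R_n\to\infty$ and $s_n\to\infty$, then
$$\liminf_{n\to\infty}\frac{\D\big(s_nA_{R_n}(\I_{G_n})\big)}{R_n^k(\log s_n)^p}\ge\Sh^*(w).$$
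\end{proposition}

Essential shadows lead to the same constant $\chi$.

\begin{lemma}\label{L:relax}
Let $\psi\in H^1(\R^d)$ be real and compactly supported, with $\|\psi\|_2=1$.
Then $\Sh^*(\psi^2)\,\|\nabla\psi\|_2^k\ge\chi$.
\end{lemma}
\begin{proof}
Up to a constant factor, case (S) is case (C) with $k=d$. So we assume (C).
Fix a small $\tau>0$ and a large $M$. Let $\rho_\delta$ be the uniform
probability density on the ball $B(0,\delta)$, and put
$$\psi_\delta=(|\psi|\wedge M)*\rho_\delta,\qquad U_\delta=\{\psi_\delta>\tau\}.$$
The function $\psi_\delta$ is continuous, and
$(\psi_\delta-\tau)_+\in H_0^1(U_\delta)$. Thus
$$\lambda_0(U_\delta)^{1/2}\le\|\nabla\psi\|_2\big/\|(\psi_\delta-\tau)_+\|_2.$$

Let $Y_\xi=\{(\psi^2)_\xi>0\}\subset T_\xi$. Then
$|\psi|\wedge M\le M\,\I_{Y_\xi}\circ\pi_\xi$ almost everywhere. It follows
that $\I_{Y_\xi}*(\rho_\delta)_\xi>\tau/M$ on $\pi_\xi U_\delta$, and so
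$$|\pi_\xi U_\delta|_k\le|Y_\xi|_k+\frac M\tau
\big\|\I_{Y_\xi}*(\rho_\delta)_\xi-\I_{Y_\xi}\big\|_{L^1(T_\xi)}.$$
The last norm is bounded uniformly in $\xi$, and for each $\xi$ it tends to
zero as $\delta\to0$. Hence
$\limsup_{\delta\to0}\Sh(U_\delta)\le\Sh^*(\psi^2)$, and
$$\chi\le\Sh^*(\psi^2)\,\|\nabla\psi\|_2^k\,\big\|(|\psi|\wedge M-\tau)_+\big\|_2^{-k}.$$
Let $\tau\to0$ and $M\to\infty$.
\end{proof}

\begin{proposition}\label{P:up}
For every $\ell>0$,
$$\limsup_{R\to\infty}\frac{\log\Pp\big(\lambda_V(\Lambda_{\ell R})\le R^{-2}\big)}{\Theta(R)}\le-\chi.$$
\end{proposition}
\begin{proof}
Put $\eta=R^{-2}\log R$ and $G=\{x\in\Lambda_\ell:V(Rx)\le\eta\}$. Fix
$\varepsilon>0$. We claim that, for all large $R$ and every continuous
$V\ge0$,
\begin{equation}\label{e:claim}
\lambda_V(\Lambda_{\ell R})\le R^{-2}\quad\Longrightarrow\quad
\D\big(\eta^{-1}A_R(\I_G)\big)\ge(\chi-\varepsilon)\,\Theta(R).
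\end{equation}
Suppose that this fails along a sequence $R_n\to\infty$, with potentials
$V_n$ and sets $G_n$. The rescaled ground states
$\psi_n\in H_0^1(\Lambda_\ell)$ satisfy
$$\|\psi_n\|_2=1,\qquad\|\nabla\psi_n\|_2^2+R_n^2\int V_n(R_nx)\,\psi_n(x)^2\,dx\le1.$$
Along a subsequence, $\psi_n\to\psi$ in $L^2$, where
$\psi\in H_0^1(\Lambda_\ell)$, $\|\psi\|_2=1$ and $\|\nabla\psi\|_2\le1$.
Moreover $\int_{\Lambda_\ell\setminus G_n}\psi_n^2\le1/\log R_n$. Therefore
$$w_n=(\psi_n^2\wedge1)\,\I_{G_n}\longrightarrow w=\psi^2\wedge1\quad\text{in }L^1.$$
By Lemma \ref{L:relax}, $\Sh^*(w)=\Sh^*(\psi^2)\ge\chi$. Since
$\log\eta^{-1}\sim\log R^2$, this contradicts Proposition \ref{P:many}. The
claim follows.

Lemma \ref{L:key}, with $B=\Lambda_{\ell R}$ and $s=R^{k-d}/\eta$, gives
$$\Ee\exp\D\big(\eta^{-1}A_R(\I_G)\big)\le\exp\big((2\ell)^dR^k\big).$$
As $R^k=o(\Theta(R))$, the assertion follows from \eqref{e:claim} and
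Markov's inequality.
\end{proof}

\subsection{Lower bounds}
We call $\psi$ a \emph{profile} if $\psi\in C_c^\infty(\R^d)$ is real and
$\|\psi\|_2=\|\nabla\psi\|_2=1$. We write $K=\supp\psi$. By \eqref{e:chi} and
dilation, for each $\varepsilon>0$ there is a profile with
$\Sh(K)<\chi+\varepsilon$. The next upper bound on the number of modes is
also proved in the appendix.

\begin{proposition}\label{P:few}
Let $\psi$ be a profile, and let $s=s(R)=R^2(\log R)^{p+1}$. Then
$$\limsup_{R\to\infty}\frac{\D\big(sA_R(\psi^2)\big)}{\Theta(R)}\le\Sh(K).$$
\end{proposition}

Put
$$\psi_{R,x}=R^{-d/2}\psi\Big(\frac{\cdot-x}R\Big),\qquad
X_{R,x}=\int\psi_{R,x}^2V,\qquad \tau_R=R^{k+2}(\log R)^{p+1}.$$
Then $\langle\psi_{R,x},H\psi_{R,x}\rangle=R^{-2}+X_{R,x}$. By \eqref{e:lap}
and Proposition \ref{P:few},
\begin{equation}\label{e:mean}
m_R:=\Ee\,e^{-\tau_RX_{R,x}}\ge\exp\big(-(\Sh(K)+o(1))\,\Theta(R)\big).
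\end{equation}
Let $\delta_R=R^{-2}(\log R)^{-1/2}$. Since
$\tau_R\delta_R/\Theta(R)\to\infty$, we obtain
\begin{equation}\label{e:small}
\Pp(X_{R,0}\le\delta_R)\ge m_R-e^{-\tau_R\delta_R}
\ge\exp\big(-(\Sh(K)+o(1))\,\Theta(R)\big).
\end{equation}

For almost sure statements we need to find a dark region in a large box.
For this purpose only, we assume that
\begin{equation}\label{e:decay}
|\Gamma(x)|\le C|x|^{-\alpha}\quad\text{for some }C,\alpha>0.
\end{equation}
Define
$$\mathcal E(L)=\left(\frac{\chi\,\big(\frac2k\log\log L\big)^p}{d\log L}\right)^{2/k}.$$
This function is slowly varying, and
$\chi\,\Theta(\mathcal E(L)^{-1/2})\sim d\log L$.

\begin{proposition}\label{P:dark}
Assume \eqref{e:decay}. Let $\varepsilon>0$, let $\psi$ be a profile with
$\Sh(K)<(1+\varepsilon)^{k/2}\chi$, and define $R=R(L)$ by
$R^{-2}=(1+\varepsilon)\mathcal E(L)$. Almost surely, for all large
$L=2^n$, there is $x\in\Lambda_{L/2}$ such that
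$$\langle\psi_{R,x},H\psi_{R,x}\rangle\le(1+2\varepsilon)\,\mathcal E(L).$$
\end{proposition}
\begin{proof}
By \eqref{e:mean} there is $c\in(0,1)$ such that $m_R\ge L^{-d(1-c)}$ for
large $L$. Let $I=L^{c/2}\Z^d\cap\Lambda_{L/2}$, so that
$m_R\,\#I\ge\frac12L^{cd/2}$. Put $Z_x=e^{-\tau_RX_{R,x}}\in[0,1]$. Note that
$R$ and $\tau_R$ are bounded by powers of $\log L$. For distinct $x,y\in I$,
\eqref{e:lap}, \eqref{e:add} and \eqref{e:decay} give
$$\Ee[Z_xZ_y]\le m_R^2\exp\Big(\tau_R^2\iint\psi_{R,x}(v)^2\psi_{R,y}(v')^2\,
|\Gamma(v-v')|^2\,dv\,dv'\Big)\le m_R^2\big(1+L^{-c\alpha/2}\big).$$
Chebyshev's inequality now yields
$$\Pp\Big(\sum_{x\in I}Z_x<\tfrac12m_R\,\#I\Big)\le8L^{-cd/2}+4L^{-c\alpha/2}.$$
This is summable over $L=2^n$. So almost surely, for all large such $L$, some
$x\in I$ has $Z_x\ge m_R/2\ge L^{-d}$. For this $x$ we have
$X_{R,x}\le d\,\tau_R^{-1}\log L=o(R^{-2})$, because
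$\log L=O(\Theta(R))$.
\end{proof}

\subsection{Asymptotics of $N(E)$ and $u(t,0)$}

\begin{theorem}\label{T:gen}
In cases {\rm(C)} and {\rm(S)},
$$\lim_{E\downarrow0}\frac{\log N(E)}{E^{-k/2}(\log(1/E))^p}=-\chi.$$
\end{theorem}
\begin{proof}
Fix a large $\ell$, and define $R$ by $E=(1-c_0\ell^{-2})R^{-2}$. The second
inequality in \eqref{e:box}, with $r=\ell R$, and Proposition \ref{P:up} show
that the upper limit is at most $-\chi(1-c_0\ell^{-2})^{k/2}$. Let
$\ell\to\infty$.

Next, take a profile with $\Sh(K)<\chi+\varepsilon$, choose $\ell$ with
$K\subset\Lambda_\ell$, and define $R$ by $E=(1+\varepsilon)R^{-2}$. For
small $E$, the event $X_{R,0}\le\delta_R$ implies
$\lambda_V(\Lambda_{\ell R})\le E$. By \eqref{e:small} and the first
inequality in \eqref{e:box}, the lower limit is at least
$-(\chi+\varepsilon)(1+\varepsilon)^{k/2}$. Let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{T:surv}
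Assume {\rm(C)} or {\rm(S)}.
\begin{itemize}
\item[(i)] As $t\to\infty$, $\log\Ee\,u(t,0)\sim-a(t)$, where
$$a(t)=\frac{k+2}k\Big(\frac{k\chi}2\Big)^{2/(k+2)}\,t^{k/(k+2)}
\Big(\frac{2\log t}{k+2}\Big)^{2p/(k+2)}.$$
\item[(ii)] If \eqref{e:decay} holds, then almost surely
$$\lambda_V(\Lambda_L)\sim\mathcal E(L)\quad(L\to\infty),\qquad
\log u(t,0)\sim-t\,\mathcal E(t)\quad(t\to\infty).$$
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $h(E)=\chi E^{-k/2}(\log(1/E))^p$. For fixed $E_0\in(0,1)$,
elementary calculus gives
$$\min_{0<E\le E_0}\big(tE+h(E)\big)\sim a(t),$$
and a minimizer $E_t$ satisfies $\log(1/E_t)\sim\frac2{k+2}\log t$.

Take a profile with $\Sh(K)<(1+\varepsilon)\chi$, and let $R=E_t^{-1/2}$. By
stationarity and \eqref{e:ulow}, applied to $\psi_{R,0}$,
$$\Ee\,u(t,0)\ge|K|^{-1}\|\psi\|_\infty^{-2}\,e^{-t(R^{-2}+\delta_R)}\,\Pp(X_{R,0}\le\delta_R).$$
By \eqref{e:small}, this is at least $\exp(-(1+\varepsilon+o(1))\,a(t))$.

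For the upper bound, choose $E_0$ so that $N(E)\le e^{-(1-\varepsilon)h(E)}$
for $E\le E_0$. Then \eqref{e:box} gives
\begin{align*}
\Ee\,e^{-(t-1)\lambda_V(\Lambda_t)}
&=\int_0^\infty(t-1)e^{-(t-1)E}\,\Pp\big(\lambda_V(\Lambda_t)\le E\big)\,dE\\
&\le e^{-(t-1)E_0}+t(2t)^d\sup_{0<E\le E_0}e^{-(t-1)E-(1-\varepsilon)h(E)}.
\end{align*}
The right side is at most $\exp(-(1-\varepsilon+o(1))\,a(t))$. Together with
\eqref{e:uup}, this proves (i).

(ii) Fix $\varepsilon\in(0,1)$. By \eqref{e:box} and Theorem \ref{T:gen},
there is $c>0$ such that
$$\Pp\big(\lambda_V(\Lambda_L)\le(1-\varepsilon)\mathcal E(L)\big)\le L^{-c}$$
for large $L$. The Borel--Cantelli lemma and Proposition \ref{P:dark} show
that $\lambda_V(\Lambda_L)\sim\mathcal E(L)$ almost surely along $L=2^n$. This
extends to all $L$, since $\lambda_V(\Lambda_L)$ is monotone and $\mathcal E$
is slowly varying. The upper bound on $u(t,0)$ then follows from
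\eqref{e:uup}.

For the lower bound, let $L$ be the largest power of two below
$t/(\log t)^4$. Then $\mathcal E(L)\sim\mathcal E(t)$ and
$L\log L=o(t\,\mathcal E(t))$. By Fernique's theorem, $\sup_{\Lambda_1}V$ has
an exponential moment. Hence almost surely $\sup_{\Lambda_{2L}}V\le C\log L$
for large $L$. For $y\in\Lambda_L$ and large $L$, the Brownian bridge from
$0$ to $y$ in time $L$ stays in $\Lambda_{2L}$ with probability at least
$1/2$. The free heat kernel from $0$ to $y$ at time $L$ is at least
$e^{-CL}$. Thus the kernel of $e^{-LH}$ at $(0,y)$ is at least
$e^{-CL\log L}$.

Let $x$, $R$ and $\psi$ be as in Proposition \ref{P:dark}. Then
$x+RK\subset\Lambda_L$ for large $L$. The semigroup property and
\eqref{e:ulow} give
$$u(t,0)\ge e^{-CL\log L}\int_{x+RK}u(t-L,y)\,dy
\ge e^{-CL\log L}\,R^d\|\psi\|_\infty^{-2}\,e^{-(1+2\varepsilon)t\,\mathcal E(L)}.$$
Letting $\varepsilon\to0$ along a sequence completes the proof.
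\end{proof}

\begin{remark}
Suppose that (C) holds with $\mu$ symmetric, and let $V=g^2$, where $g$ is
the real centered Gaussian field with covariance $\Gamma$. Berry's random wave
is an example. Then Theorems \ref{T:gen} and \ref{T:surv} hold with $\chi/2$
in place of $\chi$. Only two steps change. First, the right side of
\eqref{e:lap} becomes $\exp(-\frac12\D(2T(w)))$. Second, in Lemma \ref{L:key}
the density bound and Hadamard's inequality give
$\delta\cdot\Pp(x_1,\dots,x_n\in G)\le\eta^{n/2}\delta^{1/2}\le(\eta\Gamma(0))^{n/2}$.
In Proposition \ref{P:up} one therefore uses $\eta^{-1/2}$ in place of
$\eta^{-1}$.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{Monochromatic speckle}

\begin{proof}[Proof of Theorem \ref{T:mono}]
We are in case (C) with $k=d-1$ and $T_\xi=\xi^\perp$. Part (i) follows from
Theorem \ref{T:gen} and Lemma \ref{L:chi}.

For (ii) we use the theorem of Karasev, Petrunin and Plakhov \cite{KPP}:
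\emph{the $(d-1)$-dimensional volume of the orthogonal projection of a compact
subset of $\R^d$ onto a hyperplane, averaged over all directions, is at least
that of a ball of the same volume.} By inner approximation this also holds
for a bounded open set $U$. If $|U|=\omega_dr^d$, it gives
$$\Sh(U)\ge(2\pi)^{1-d}\cdot d\omega_d\kappa^{d-1}\cdot\omega_{d-1}r^{d-1}.$$
By the Faber--Krahn inequality, $r\lambda_0(U)^{1/2}\ge j_d$. Both
inequalities are equalities for a ball, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:3d}]
Here $\mu$ is uniform on the sphere of radius $\kappa$. So $k=2$, $p=1$, and
\eqref{e:decay} holds with $\alpha=1$. Since $j_3=\pi$, Theorem
\ref{T:mono}(ii) gives $\chi=\pi^2\kappa^2$. Insert these values in Theorems
\ref{T:gen} and \ref{T:surv}.
\end{proof}

\begin{remark}
One laser beam, or several beams of the same frequency, corresponds to a
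union $\Sigma$ of spherical caps. In this case we do not solve the
variational problem for $\chi$. For $d=3$, Lemma \ref{L:chi} determines its
value within the factor $(j_3/j_2)^2<1.71$.
\end{remark}

\subsection{Absolutely continuous spectral measures}

\begin{proof}[Proof of Theorem \ref{T:ac}]
Part (i) is case (C) with $k=d$, where the two bounds in Lemma \ref{L:chi}
coincide. Part (ii) is case (S). Both follow from Theorem \ref{T:gen}.
\end{proof}

\section{Appendix}

We use the convention $\hat w(\eta)=\int w(x)e^{-ix\cdot\eta}\,dx$.

\subsection{Proof of Proposition \ref{P:many}}
For $\tau>0$ let $F(t)=F_\tau(t)=\min(1,t/\tau)$.

\emph{Case} (C). If we replace $f$ by $f\wedge1$, then the matrices
$[\Gamma(x_i-x_j)]$ decrease. By \eqref{e:fred}, so does the determinant that
we want to bound from below. We may thus assume that $f\le1$, and hence that
\begin{equation}\label{e:reg}
\mu(B(\xi,r))\le Cr^k,\qquad\xi\in\R^d,\ r>0.
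\end{equation}
We claim that
\begin{equation}\label{e:szego}
R_n^{-k}\tr F\big(A_{R_n}(w_n)\big)\longrightarrow
(2\pi)^{-k}\int_\Sigma\int_{T_\xi}F\big((2\pi)^kf(\xi)\,w_\xi(y)\big)\,dy\,\sigma(d\xi).
\end{equation}

The trace norm of $A_R(w)-A_R(w')$ is at most $\Gamma(0)R^k\|w-w'\|_1$. By
Lidskii's inequality, the $\ell^1$ distance between the ordered eigenvalues
of two positive operators is at most their distance in trace norm. Hence the
left side of \eqref{e:szego} is a Lipschitz function of $w_n\in L^1$,
uniformly in $n$. The right side is a Lipschitz function of $w\in L^1$. It is
therefore enough to prove \eqref{e:szego} when $w_n=w$ is a nonnegative
Schwartz function and $\hat w$ has compact support. Such functions are dense
in the positive cone of $L^1$.

The operator $A_R(w)$ has kernel $R^k\hat w(R(\xi'-\xi))$. By \eqref{e:reg}
and Schur's test, its norm is bounded uniformly in $R$. Put
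$\mu_{\xi,R}(B)=R^k\mu(\xi+B/R)$. For an integer $m\ge2$,
$$R^{-k}\tr A_R(w)^m=\int\mu(d\xi)\int\hat w(\eta_2)\,\hat w(\eta_3-\eta_2)\cdots\hat w(-\eta_m)
\prod_{i=2}^m\mu_{\xi,R}(d\eta_i).$$
The integrand is continuous and compactly supported in
$(\eta_2,\dots,\eta_m)$. By \eqref{e:reg}, the inner integral is bounded
uniformly in $\xi$ and $R$. If $\xi$ is a Lebesgue point of $f\I_\Sigma$ on
the manifold, then $\mu_{\xi,R}$ converges vaguely to $f(\xi)$ times Lebesgue
measure on $T_\xi$. The restriction of $\hat w$ to $T_\xi$ is the Fourier
transform of $w_\xi$. So dominated convergence and Fourier inversion give
$$R^{-k}\tr A_R(w)^m\longrightarrow
(2\pi)^{k(m-1)}\int_\Sigma f(\xi)^m\int_{T_\xi}w_\xi(y)^m\,dy\,\sigma(d\xi).$$
For $m=1$ the two sides are equal. Thus \eqref{e:szego} holds with $F$
replaced by any polynomial which vanishes at zero. The function $F(t)/t$ is
continuous, so it is a uniform limit of polynomials on each bounded interval.
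An error $\varepsilon$ in this approximation changes each side of
\eqref{e:szego} by at most $\varepsilon\,\Gamma(0)\|w\|_1$. This proves
\eqref{e:szego}.

By concavity, $\log(1+st)\ge F(t)\log(1+s\tau)$ for all $t\ge0$. Hence
$$\D\big(s_nA_{R_n}(\I_{G_n})\big)\ge\D\big(s_nA_{R_n}(w_n)\big)
\ge\log(1+s_n\tau)\,\tr F\big(A_{R_n}(w_n)\big).$$
The lower limit in the proposition is therefore at least the right side of
\eqref{e:szego}. As $\tau\downarrow0$, this increases to $\Sh^*(w)$, because
$f>0$ almost everywhere.

\emph{Case} (S). Let $G$ be a bounded Borel set. Let $(g_i)$ be an
orthonormal basis of $L^2(G)$ consisting of eigenfunctions of the operator
with kernel $\Gamma(x-y)$. Its eigenvalues are $\int|\hat g_i|^2f\,d\xi$. Each
$(2\pi)^{-d}|\hat g_i|^2$ is a probability density, and
$\sum_i|\hat g_i(\xi)|^2=|G|$ for all $\xi$. Jensen's inequality gives
Berezin's bound
$$\D\big(sT(\I_G)\big)\ge\frac{|G|}{(2\pi)^d}\int\log\big(1+(2\pi)^dsf\big)\,d\xi
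\ge(c_*-o(1))\,|G|\,(\log s)^p.$$
In the last step we compared $f$ with $e^{-(b+\varepsilon)|\xi|^\gamma}$
outside a ball and used \eqref{e:soft}. The term $o(1)$ does not depend on
$G$. Now $A_R(\I_G)=T(\I_{RG})$, and $|G_n|\ge\int F(w_n)\to\int F(w)$.
Letting $\tau\downarrow0$ gives $\liminf|G_n|\ge|\{w>0\}|$. The assertion
follows. \qed

\subsection{Proof of Proposition \ref{P:few}}
Fix $\varepsilon\in(0,1/8)$ and put $L=R^\varepsilon$. Constants in $O(\cdot)$
may depend on $\varepsilon$ and $\psi$. We write $Y^\delta$ for the closed
$\delta$-neighborhood of a set $Y$.

\emph{Step 1: approximation of plane waves on a cube.}
Let $Y\subset\R^k$ be compact. For large $R$ there is a space $W(Y)$ of
trigonometric sums such that
\begin{equation}\label{e:dim}
\dim W(Y)\le n(Y):=\Big(\frac{(1+\varepsilon)L}{2\pi}\Big)^k|Y^{2\varepsilon}|_k,
\end{equation}
and there are $q_y\in W(Y)$, continuous in $y\in Y$, such that
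\begin{equation}\label{e:appr}
e^{iy\cdot\zeta}=q_y(\zeta)+O(R^{-2})\quad\text{uniformly for }y\in Y,\ \zeta\in[-L/2,L/2]^k.
\end{equation}
To see this, take a smooth function $\beta$ which equals one on
$[-\frac12,\frac12]^k$ and is supported inside the concentric cube of side
$1+\varepsilon$. Expand $\beta(\zeta/L)e^{iy\cdot\zeta}$ in a Fourier series
of period $(1+\varepsilon)L$. The coefficient of $e^{im\cdot\zeta}$, where
$m\in\frac{2\pi}{(1+\varepsilon)L}\Z^k$, is
$(1+\varepsilon)^{-k}\hat\beta(L(m-y))$. The terms with
$m\notin Y^\varepsilon$ sum to $O(L^{-M})$ for every $M$. For large $R$, the
number of remaining terms is at most $n(Y)$.

\emph{Step 2: case} (C).
Intersect $\Sigma$ with the closed cubes of a fine grid, translated so that
its hyperplanes meet $\Sigma$ in $\sigma$-null sets. This writes $\Sigma$ as a
finite union of compact pieces $\Sigma_a$ with null overlaps. Let $T_a$ be the
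tangent space at a point of $\Sigma_a$, and let $\pi_a$ be the projection onto
it. If the grid is fine enough, then $\Sigma_a$ lies in the graph of a $C^2$
map $g_a$ with values in $T_a^\perp$. This map is defined on an open ball of
$T_a$ containing $\pi_a\Sigma_a$, it has bounded second derivatives, and
$\|Dg_a\|\le\varepsilon$. If $k=d$, then $g_a=0$.

Tile $T_a$ by cubes of side $L/R$. We call the part of $\Sigma_a$ above one
cube a \emph{cap}. Since $\pi_a\Sigma_a$ is compact and has measure at most
$\sigma(\Sigma_a)$, the number of nonempty caps in $\Sigma_a$ is at most
$(\sigma(\Sigma_a)+o(1))(R/L)^k$.

Consider a cap above a cube with center $\eta_0$, and let
$\xi_0=(\eta_0,g_a(\eta_0))$. Write a point of the cap as
$\xi=(\eta,g_a(\eta))$ with $\eta=\eta_0+\zeta/R$. For
$x=(y,z)\in K\subset T_a\oplus T_a^\perp$, Taylor's formula gives
$$Rx\cdot\xi=Rx\cdot\xi_0+y'\cdot\zeta+z\cdot r(\zeta),\qquad
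y'=y+Dg_a(\eta_0)^{\mathsf T}z,\qquad r(\zeta)=O(L^2/R).$$
The function $r$ does not depend on $x$. Moreover
$y'\in Y_a:=(\pi_aK)^{c\varepsilon}$, where $c=\max_K|x|$. By \eqref{e:appr},
on this cap,
$$e_{Rx}(\xi)=e^{iRx\cdot\xi_0}q_{y'}(\zeta)
+i\,e^{iRx\cdot\xi_0}q_{y'}(\zeta)\,z\cdot r(\zeta)+O(L^4R^{-2}).$$

Putting all the caps together, we obtain a decomposition
$e_{Rx}=v_x^{1}+v_x^{2}+v_x^{3}$ in $L^2(\mu)$, with
$$|v_x^1|=O(1),\qquad|v_x^2|=O(L^2R^{-1}),\qquad|v_x^3|=O(L^4R^{-2}).$$
The vectors $v_x^1$, $x\in K$, lie in a space of dimension at most $n$, and
the vectors $v_x^2$ lie in a space of dimension at most $dn$. By
\eqref{e:dim} we can take
$$n=R^k\Big(\frac{1+\varepsilon}{2\pi}\Big)^k\sum_a\big(\sigma(\Sigma_a)+o(1)\big)\,|Y_a^{2\varepsilon}|_k.$$

Let $B_i=3R^k\int\psi(x)^2\,|v_x^i\rangle\langle v_x^i|\,dx$. Then
$A_R(\psi^2)\le B_1+B_2+B_3$. The operators $B_1$, $R^2L^{-4}B_2$ and $sB_3$
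all have trace $O(R^k)$. By \eqref{e:add} and \eqref{e:rank},
$$\D\big(sA_R(\psi^2)\big)\le n\log s+dn\log(sL^4R^{-2})+O(R^k)
\le(1+2d\varepsilon+o(1))\,n\log R^2.$$

It remains to compare $n$ with $\Sh(K)$. Let $\xi\in\Sigma_a$. Then
$\|\pi_\xi-\pi_a\|\le\varepsilon$, and the restriction of $\pi_\xi$ to $T_a$
has Jacobian at least $(1+\varepsilon^2)^{-k/2}$. It maps
$Y_a^{2\varepsilon}$ into $\pi_\xi(K^{c'\varepsilon})$, where $c'=2c+2$. Hence
$$\limsup_{R\to\infty}R^{-k}n\le(1+\varepsilon)^k(1+\varepsilon^2)^{k/2}\,\Sh(K^{c'\varepsilon}).$$
Since $K$ is compact, $\Sh(K^{c'\varepsilon})$ decreases to $\Sh(K)$ as
$\varepsilon\downarrow0$. This proves the proposition in case (C).

\emph{Step 3: case} (S).
Tile $\R^d$ by cubes $Q$ of side $L/R$, and write $A=A_R(\psi^2)$. We have
$A=\sum_QA^{1/2}\I_QA^{1/2}$, and the summand has the same nonzero
eigenvalues as $\I_QA\I_Q$. So \eqref{e:add} gives
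$\D(sA)\le\sum_Q\D(s\I_QA\I_Q)$.

Apply Step 1 with $Y=K$. As in Step 2, we get $\I_QA\I_Q\le B_Q+B_Q'$, where
$B_Q$ has rank at most $n(K)$ and
$$\tr B_Q=O\big(R^d\mu(Q)\big),\qquad\tr B_Q'=O\big(R^{d-4}\mu(Q)\big),$$
uniformly in $Q$. Let $\bar f$ be the function equal to $\mu(Q)/|Q|$ on each
$Q$. By \eqref{e:add} and the first inequality in \eqref{e:rank},
$$\D(sA)\le(1+\varepsilon)^d\,|K^{2\varepsilon}|\,\frac{R^d}{(2\pi)^d}
\int\log(1+Cs\bar f\,)\,d\xi+O(sR^{d-4}),$$
with $C$ independent of $R$.

Let $b'\in(0,b)$. The cubes have side at most one, so
$\bar f(\xi)\le e^{-b'|\xi|^\gamma}$ outside a ball which does not depend on
$R$. By Jensen's inequality, the integral over that ball is $O(\log s)$. Using
\eqref{e:soft} with $b'$ in place of $b$, and then letting $b'\uparrow b$, we
find that
$$\limsup_{R\to\infty}\frac{\D(sA)}{\Theta(R)}\le(1+\varepsilon)^d\,c_*\,|K^{2\varepsilon}|.$$
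The right side tends to $\Sh(K)$ as $\varepsilon\downarrow0$. \qed

\begin{thebibliography}{99}

\bibitem{AILZ} F. Aurzada, I. A. Ibragimov, M. A. Lifshits and J. H. van Zanten,
Small deviations of smooth stationary Gaussian processes,
\emph{Theory Probab. Appl.} \textbf{53} (2009).

\bibitem{Be} F. A. Berezin, Convex functions of operators,
\emph{Mat. Sb.} \textbf{88} (1972).

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Asymptotics for the Wiener
sausage, \emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 525--565.

\bibitem{FF} G. M. Falco and A. A. Fedorenko, Instanton theory for bosons in
disordered speckle potential, arXiv:1505.01671.

\bibitem{FFGM} G. M. Falco, A. A. Fedorenko, J. Giacomelli and M. Modugno,
Density of states in an optical speckle potential, arXiv:1008.0589.

\bibitem{Fu} R. Fukushima, From the Lifshitz tail to the quenched survival
asymptotics in the trapping problem, \emph{Electron. Commun. Probab.}
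\textbf{14} (2009), 435--446.

\bibitem{Gu} M. Gustafsson, Degrees of freedom for radiating systems,
\emph{IEEE Trans. Antennas Propag.} \textbf{73} (2025).

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H o, On the eigen-values of
certain Hermitian forms, \emph{J. Rational Mech. Anal.} \textbf{2} (1953),
767--800.

\bibitem{KPP} R. Karasev, A. Petrunin and A. Plakhov, An isoperimetric
inequality for mean shadow, arXiv:2606.10608.

\bibitem{KM} W. Kirsch and B. Metzger, The integrated density of states for
random Schr\"odinger operators, \emph{Proc. Sympos. Pure Math.} \textbf{76},
Amer. Math. Soc., 2007.

\bibitem{KR} W. Kirsch and G. Raikov, Lifshits tails for squared potentials,
arXiv:1704.01435.

\bibitem{La} H. J. Landau, Necessary density conditions for sampling and
interpolation of certain entire functions, \emph{Acta Math.} \textbf{117}
(1967), 37--52.

\bibitem{PCD} T. Prat, N. Cherroret and D. Delande, Semiclassical spectral
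function and density of states in speckle potentials, arXiv:1606.02156.

\bibitem{Sh} B. Shapiro, Cold atoms in the presence of disorder,
arXiv:1112.5736.

\bibitem{Sz} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random
Media}, Springer, 1998.

\bibitem{Wa} J. Wang, Quenched asymptotics for symmetric L\'evy processes
interacting with Poissonian fields, arXiv preprint, 2020.

\end{thebibliography}

\end{document}
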